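\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rcap}{\mathsf{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}
\title[Jacobi Fields and Scattering Energy]{Jacobi Fields and the Scattering Energy of a Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hoisington and McGrath's quantitative isoperimetric inequality for surfaces, including its equality case. The curvature term in the deficit is a quotient $a'/b$, where $a$ and $b$ solve the scalar Jacobi equation, and it can be estimated from their Wronskian and one monotone quantity. We also show, without using boundary rigidity, that domains of zero scattering energy are rotationally symmetric.
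\end{abstract}
\maketitle

\section{Introduction}

This note concerns an isoperimetric inequality of Hoisington and McGrath \cite{HM}. Throughout, $(\Sigma,g)$ is a Riemannian surface, with or without boundary, such that exactly one geodesic runs between any two points and this geodesic is minimizing. Given $x\neq y$, let $\Rcap:T_y\Sigma\to T_x\Sigma$ be the isometry which reverses the component of a vector along the segment from $y$ to $x$ and then carries the vector to $x$ by parallel transport. Fix a precompact domain $\Omega\subset\Sigma$ with $C^2$ boundary, outward unit normal $\nu$, area $A$ and perimeter $L$. Its \emph{scattering energy} is
\begin{equation}
\label{Edef}
\Ecal(\Omega):=\frac12\iint_{\partial\Omega\times\partial\Omega}|\nu_x-\Rcap\nu_y|^2\,ds_x\,ds_y .
\end{equation}
Our aim is a simpler proof of the main result of \cite{HM}.

\begin{theorem}[{\cite[Theorem 1.2]{HM}}]
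\label{Tiso}
Let $\Omega'$ be the union of all segments with endpoints in $\Omega$, and let $k=\sup_{\Omega'}K$, where $K$ is the Gaussian curvature. If $k>0$, assume that $\operatorname{diam}\Omega\leq\pi/(2\sqrt k)$. Then
\[
L^2-4\pi A+kA^2\geq\Ecal(\Omega),
\]
with equality exactly when $K$ is constant on $\Omega'$.
\end{theorem}

With $0$ on the right, this is the inequality of Weil \cite{Weil}, Beckenbach--Rad\'o \cite{BR} and Bol \cite{Bol}. Deficits given by integrals over pairs of boundary points go back to Pleijel \cite{Pleijel} and Banchoff--Pohl \cite{BP}. See \cite{KK, Hoisington, CGW} for later uses of geodesic chords under an upper curvature bound.

Like the proof in \cite{HM}, ours follows H\'elein \cite{Helein} in applying the divergence theorem once in each variable, and the first application is unchanged. Most of the work in \cite{HM} comes after it. There, the second divergence is found by computing a mixed second derivative of the logarithm of the area density, using reduction of order and a symmetry lemma of Yau \cite{Yau}. The result is then compared with a model surface by the Rauch and Laplacian comparison theorems.

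We dispense with both steps. Let $a$ and $b$ be the solutions of the Jacobi equation along geodesics from $x$ with the initial values of cosine and sine. The vector field in the second application turns out to be $b^{-1}(1+a)\,\partial_r$. Since $dA=b\,dr\,d\theta$, one reads off its divergence $a'/b$ and its flux $4\pi$ at $x$. The theorem then comes down to the line
\[
1+a'b=ab'\geq\min(a,b')^2\geq1-kb^2,
\]
in which the equality is the Wronskian and the last step holds because $b'^2+kb^2$ is nondecreasing. No model surface appears, and all signs of $k$ are treated together. The ODE devices used here are classical. In particular, the Wronskian relation between the two ends of a chord is used in matrix form by Chen--Ghomi--Wang \cite[Section 4.1]{CGW}, for a different estimate.

Section \ref{Siso} contains the whole proof of Theorem \ref{Tiso}. In Section \ref{Ssym}, which is independent of it, we reprove the companion result on symmetry.

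\begin{theorem}[{\cite[Theorem 1.3]{HM}}]
\label{Tsym}
If $\Ecal(\Omega)=0$ and no two points of $\partial\Omega$ are conjugate, then $\Omega$ is a strictly convex geodesic disk on which $O(2)$ acts by isometries.
\end{theorem}

In \cite{HM} this is deduced from the boundary rigidity theorem of Pestov--Uhlmann \cite{PU}, which rests on microlocal analysis and the Calder\'on problem. We instead obtain the Killing field from two explicit first integrals of the geodesic flow and the Pestov identity. The use of first integrals which are holomorphic on each fibre comes from \cite{PU, PSU13, BMP}, and Stefanov \cite{Stefanov} has recently applied them to lens rigidity.

\subsection*{Notation and Conventions}

We write $r=r(x,y)$ for the distance in $\Sigma$. Along the unit speed segment $\gamma:[0,r]\to\Sigma$ from $x$ to $y$, let $a$ and $b$ solve $u''+K(\gamma)u=0$ with
\[
a(0)=1,\quad a'(0)=0,\qquad b(0)=0,\quad b'(0)=1 .
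\]
Their Wronskian is $ab'-a'b=1$. We denote the values at $t=r$ by $a_{xy}$, $a'_{xy}$, $b_{xy}$ and $b'_{xy}$.

Being unique, segments vary continuously with their endpoints. Where $b_{xy}>0$ they vary smoothly, by the inverse function theorem (extend $g$ across $\partial\Sigma$ if necessary). There, polar coordinates about $x$ satisfy $g=dr^2+b^2d\theta^2$ with $b=b_{xy}$, so that
\begin{equation}
\label{Ediv}
\ddiv\frac{P\,\partial_r+Q\,\partial_\theta}{b}=\frac{P_r+Q_\theta}{b}.
\end{equation}

\section{Proof of Theorem \ref{Tiso}}
\label{Siso}

By continuity, the segments with endpoints in $\overline\Omega$ fill a compact set on which $K\leq k$.

\begin{lemma}
\label{Ljac}
Let $x$ and $y$ be distinct points of $\overline\Omega$. Then
\begin{enumerate}[label=\emph{(\roman*)}]
\item $b_{yx}=b_{xy}$ and $b'_{yx}=a_{xy}$.
\item $b'>0$ on $[0,r)$. In particular, $b_{xy}>0$.
\item $a'_{xy}+kb_{xy}\geq0$, with equality exactly when $K\equiv k$ on the segment.
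\end{enumerate}
\end{lemma}

\begin{proof}
(i) The solution $u(t)=b(r)a(t)-a(r)b(t)$ has $u(r)=0$ and $u'(r)=-1$. Thus $u(r-t)$ is the function $b$ of the reversed segment, and so $b_{yx}=u(0)=b(r)$ and $b'_{yx}=-u'(0)=a(r)$.

(ii) This is Sturm's argument. Suppose that $b'$ has a first zero $\tau<r$. Put $\omega=\pi/(2\tau)$ and $\phi(t)=\sin\omega t$. Then $\omega^2>k$, by the diameter bound if $k>0$, and we reach the contradiction
\[
0=\big[b'\phi-b\phi'\big]_0^\tau=\int_0^\tau(\omega^2-K)\,b\phi\,dt>0 .
\]

(iii) By (ii), $(b'^2+kb^2)'=2(k-K)bb'\geq0$. At $t=r$ we therefore have $b'\geq0$ and $b'^2\geq1-kb^2$. By (i), the same statements for the reversed segment read $a\geq0$ and $a^2\geq1-kb^2$. Hence, at $t=r$,
\[
1+a'b=ab'\geq\min(a,b')^2\geq1-kb^2,
\]
which gives $a'+kb\geq0$. If $K\not\equiv k$, the lower bounds for $b'^2$ and $a^2$ are both strict. If $K\equiv k$, then $a'+kb$ solves the Jacobi equation with zero initial values, and so vanishes.
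\end{proof}

\begin{prop}
\label{Pdef}
Under the hypotheses of Theorem \ref{Tiso},
\[
L^2-\Ecal(\Omega)=4\pi A+\iint_{\Omega\times\Omega}\frac{a'_{xy}}{b_{xy}}\,dA_y\,dA_x .
\]
\end{prop}

\begin{proof}
By Lemma \ref{Ljac}(ii), polar coordinates about any point of $\overline\Omega$ are valid on the rest of $\overline\Omega$. As $r\to0$ we have $a\to1$, $a'=O(r)$ and $b/r\to1$ uniformly, so all integrals below converge absolutely.

First fix $y\in\partial\Omega$ and take polar coordinates about $y$, with $\theta$ measured from $-\nu_y$. Then $\cos\theta=\langle\nabla_yr,\nu_y\rangle$, and as a vector field in $x$,
\[
\Rcap\nu_y=\frac{b_{yx}\cos\theta\,\partial_r+\sin\theta\,\partial_\theta}{b_{yx}} .
\]
By \eqref{Ediv}, its divergence is $(1+b'_{yx})\cos\theta/b_{yx}$. It has unit length, so its flux through a small arc about $y$ tends to $0$. The divergence theorem and Lemma \ref{Ljac}(i) give
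\begin{equation}
\label{Efirst}
\int_{\partial\Omega}\langle\Rcap\nu_y,\nu_x\rangle\,ds_x
=\int_\Omega\frac{1+a_{xy}}{b_{xy}}\langle\nabla_yr,\nu_y\rangle\,dA_x .
\end{equation}

Next fix $x\in\Omega$ and take polar coordinates about $x$, so that $\nabla_yr=\partial_r$. By \eqref{Ediv}, the field $b^{-1}(1+a)\,\partial_r$ has divergence $a'/b$. Its flux through the circle $r=\varepsilon$ is $\int_0^{2\pi}(1+a)\,d\theta$, which tends to $4\pi$. Hence
\begin{equation}
\label{Esecond}
\int_{\partial\Omega}\frac{1+a_{xy}}{b_{xy}}\langle\nabla_yr,\nu_y\rangle\,ds_y
=4\pi+\int_\Omega\frac{a'_{xy}}{b_{xy}}\,dA_y .
\end{equation}
Expanding the square in \eqref{Edef} shows that $L^2-\Ecal(\Omega)$ is the integral of \eqref{Efirst} over $y\in\partial\Omega$. By Fubini's theorem, this is the integral of \eqref{Esecond} over $x\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tiso}]
By Proposition \ref{Pdef},
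\[
L^2-4\pi A+kA^2-\Ecal(\Omega)=\iint_{\Omega\times\Omega}\frac{a'_{xy}+kb_{xy}}{b_{xy}}\,dA_y\,dA_x .
\]
Off the diagonal, the integrand is continuous, and it is nonnegative by Lemma \ref{Ljac}. By part (iii) of that lemma, the integral is zero exactly when $K\equiv k$ on every segment with endpoints in $\Omega$. Since $k=\sup_{\Omega'}K$, this means that $K$ is constant on $\Omega'$.
\end{proof}

\begin{remark}
The diameter bound was needed only for Lemma \ref{Ljac}(ii). Theorem \ref{Tiso} therefore holds for domains of any diameter when $\Sigma$ has no focal points, that is, when $b'>0$ along all geodesics, even if $k>0$.
\end{remark}

\begin{remark}
Since $\Delta_xr=a/b$ and $\Delta_yr=b'/b$, the Wronskian gives $a'/b=\Delta_xr\,\Delta_yr-b^{-2}$. Thus Proposition \ref{Pdef} recovers the deficit formula in \cite[Section 2]{HM}.
\end{remark}

\section{Domains of Zero Scattering Energy}
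\label{Ssym}

We now assume the hypotheses of Theorem \ref{Tsym} and scale so that $L=2\pi$. Orient $\Sigma$, which is contractible, and let $T$ be the unit tangent to $\partial\Omega$ with $\Omega$ on its left. Angles at boundary points are measured from $T$. The first lemma corresponds to \cite[Lemma 5.1]{HM}.

\begin{lemma}
\label{Lbdry}
The boundary is a single closed curve $\sigma(s)$, where $\dot\sigma=T$, and:
\begin{enumerate}[label=\emph{(\roman*)}]
\item There is an increasing homeomorphism $\beta$ of $[0,\pi]$ such that the geodesic entering $\Omega$ at $\sigma(s)$ with angle $\alpha\in(0,\pi)$ exits at $\sigma(s+2\beta(\alpha))$ with angle $-\alpha$.
\item The curve $\sigma$ has constant positive geodesic curvature, and $\overline\Omega$ is strictly convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Take polar coordinates $(r,\alpha)$ about $y\in\partial\Omega$. Since $\Rcap\nu_y=\nu_x$, the segment from $y$ arrives at $x\in\partial\Omega$ with angle $-\alpha$. Along $\partial\Omega\setminus\{y\}$ we thus have
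\[
\dot r=\cos\alpha,\qquad\dot\alpha=\frac{\sin\alpha}{b},
\]
where $b=b_{yx}>0$ because the segment minimizes and its ends are not conjugate. Where $\dot r=0$ we get $\ddot r=-1/b<0$. So $r$ has no local minimum on $\partial\Omega\setminus\{y\}$, and $\partial\Omega$ is connected.

At the two ends of the arc $\partial\Omega\setminus\{y\}$, $\cos\alpha$ tends to $1$ and $-1$. By uniqueness for the second equation, $\sin\alpha$ never vanishes, so $\alpha$ runs strictly monotonically through either $(0,\pi)$ or $(-\pi,0)$. The inward normal geodesic from $y$ is minimizing and so must meet $\partial\Omega$ again. Hence the range is $(0,\pi)$. It follows that every segment joining two boundary points lies in $\Omega$ apart from its ends.

The partial derivatives of $r(\sigma(s),\sigma(t))$ are $-\cos\alpha$ and $\cos\alpha$. Therefore $r$, and with it $\alpha$, depends only on $t-s\in(0,2\pi)$. Solving for $t-s$ gives (i).

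By Taylor's formula in normal coordinates, the geodesic curvature at $\sigma(s)$ is $\lim_{t\searrow s}2\alpha/(t-s)$. This is a nonnegative constant, and it is not zero because $\Sigma$ has no closed geodesic. A segment with ends in $\overline\Omega$ cannot leave $\overline\Omega$, as it would then contain an exterior chord. Nor can it be tangent to $\sigma$ from inside, as the curvature is positive. This proves (ii).
\end{proof}

Thus $M=\overline\Omega$ is a \emph{simple} surface: a disk with smooth, strictly convex boundary, with no trapped geodesics and no conjugate points. On the unit tangent bundle $SM$, let $X$ generate the geodesic flow and let $V$ generate the rotation of the fibres. A function on $SM$ has Fourier modes $u_n$ with $Vu_n=inu_n$, and $X$ sends mode $n$ to modes $n\pm1$. The \emph{scattering relation} $\Scal:\partial SM\to\partial SM$ exchanges the initial and final velocities of each chord and fixes $\pm T$. We use two standard facts about simple surfaces.

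\begin{enumerate}[label=(\alph*)]
\item The map $\Scal$ is smooth, and each smooth $\Scal$-invariant function on $\partial SM$ extends uniquely to a smooth solution of $Xu=0$ on $SM$. This regularity lemma is from \cite{PU}; see \cite[Sections 3.3 and 5.1]{PSU23}.
\item If $w\in C^\infty(SM)$ vanishes on $\partial SM$, then $\|VXw\|\geq\|Xw\|$ in $L^2(SM)$, with equality only if $Vw=0$. Indeed, the Pestov identity says that
\[
\|VXw\|^2-\|Xw\|^2=\|XVw\|^2-(KVw,Vw),
\]
and the right side is the integral over all chords of the positive definite index form of $Vw$. See \cite[Lemmas 3.2 and 3.3]{IM}.
\end{enumerate}

The following consequence of (b) is familiar in tensor tomography (cf.\ \cite{PSU13}).

\begin{lemma}
\label{Lhol}
Let $u\in C^\infty(SM)$ satisfy $Xu=0$. If the negative modes of $u$ vanish on $\partial SM$, then they vanish on $SM$.
\end{lemma}

\begin{proof}
Let $w=\sum_{n<0}u_n$. Since $Xw=-X(u-w)$, only the modes $-1$ and $0$ occur in $Xw$. Hence $\|VXw\|\leq\|Xw\|$. By (b), $Vw=0$, and so $w=0$.
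\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsym}]
Reversing a chord shows that $\beta(\pi-\alpha)=\pi-\beta(\alpha)$. Hence $q(\alpha)=\beta(\alpha)-\alpha$ extends to a continuous, odd, $\pi$-periodic function. In the coordinates $(s,\alpha)$ on $\partial SM$, Lemma \ref{Lbdry}(i) gives
\[
\Scal(s,\alpha)=(s+2\alpha+2q(\alpha),\,-\alpha),
\]
so $q$ is smooth by (a). Write $q=\sum_{n\geq1}q_n\sin2n\alpha$, and set
\[
h(\alpha)=\sum_{n\geq1}q_ne^{2in\alpha},\qquad F=\cos\alpha,\qquad G=e^{is+i\alpha+h(\alpha)} .
\]
Since $h(\alpha)-h(-\alpha)=2iq(\alpha)$, both $F$ and $G$ are $\Scal$-invariant. Extend them to $SM$ by (a). The extensions are constant along geodesics, so $F$ is real, $G$ is nowhere zero, and both are odd under $v\mapsto-v$. The functions $G$ and $FG$ have no negative modes on $\partial SM$, and by Lemma \ref{Lhol} they have none on $SM$.

Identify a fibre $S_xM$ with the circle $|\zeta|=1$. Then $G$ and $FG$ extend holomorphically to the unit disk, and since $G$ is odd, $G=\zeta H$ with $H$ holomorphic. The winding number of $G$ on $S_xM$ is $1$ for $x\in\partial M$, and so by continuity for all $x$. By the argument principle, $H$ has no zeros. Therefore $\zeta F=FG/H$ is holomorphic, and $F$ has no modes below $-1$. Being real and odd, $F$ has only the modes $\pm1$. That is, $F(v)=\langle Z,v\rangle$ for a smooth vector field $Z$ on $M$.

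The equation $XF=0$ reads $\langle\nabla_vZ,v\rangle=0$, so $Z$ is a Killing field. On $\partial M$ we have $Z=T$. Hence the flow of $Z$ preserves the disk $M$, and $Z$ vanishes at some $p\in\Omega$. The flow is nontrivial, so it induces every rotation of $T_pM$. As $M$ is convex, it is then a geodesic disk about $p$ with metric $dr^2+b(r)^2d\theta^2$, and this metric is $O(2)$-invariant.
\end{proof}

\end{document}
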